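\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\newtheorem*{solomon}{Solomon's Theorem}
\numberwithin{equation}{section}

\newcounter{subsec}[section]
\renewcommand{\thesubsec}{\arabic{section}.\Alph{subsec}}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{subsec}\noindent
{\bfseries\itshape\thesubsec. #1.}\ }

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\vide}{\varnothing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Loewy length of descent algebras in every characteristic}
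\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F55; Secondary 05E10, 16N20}

\begin{abstract}
We determine the Loewy length of Solomon's descent algebra for every finite
Coxeter group $(W,S)$ and every field. For irreducible $W$ we also treat the
subalgebra fixed by any diagram automorphism. If $W$ is irreducible and $|S|\ge2$,
the Loewy length in characteristic $2$ is $|S|$ or $|S|+1$, according as $W$ has
one or two classes of reflections. In odd characteristic $p$ it is the same as in
characteristic $0$, except for $F_4$ and $E_8$ with $p=3$, for $H_4$ with
$p\in\{3,5\}$, and for $I_2(2m)$ with $p\mid m$, where it is larger by one. The
proofs use no computer calculation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a finite Coxeter system of rank $n=|S|$. For $I\subset S$, the
minimal coset representatives of $W/W_I$ add up to an element $x_I$ of $\ZZ W$,
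and Solomon \cite{So} proved that these elements span a subring. Extending scalars
to a field $k$ of characteristic $p\ge0$ gives the descent algebra $\Sigma_k(W)$.
Its radical was described by Solomon for $p=0$, and by Atkinson, Pfeiffer and van
Willigenburg \cite{APW} for $p>0$. We are concerned with its Loewy length, the
least $r$ such that the $r$-th power of the radical is zero.

For the symmetric group, the Loewy length was found by Atkinson \cite{At} when
$p=0$, and by Atkinson and van Willigenburg \cite{AW} when $p>0$. Bonnaf\'e and
Pfeiffer \cite{BP} computed it for $p=0$ and all irreducible $W$ other than $D_n$
with $n$ odd, relying on a computer for the exceptional types. In particular, they
obtained the value $\lceil n/2\rceil$ whenever the longest element $w_0$ is
central. They also treated the subalgebras fixed by diagram automorphisms. For
$D_n$ with $n$ odd they gave the lower bound $(n+3)/2$, and Saliola \cite{Sa}
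proved the matching upper bound when $p$ does not divide $|W|$. Much less is known
when $p$ divides $|W|$. Erdmann and Lim \cite{EL} recently determined the
representation type of $\Sigma_k(W)$ for all irreducible $W$ but $E_8$, and they
point out that the Ext-quiver remains unknown in general. Outside type $A$, we know
of no earlier determination of the Loewy length for these primes.

The purpose of this article is to settle the question for all types and all fields.
If $\sigma$ is an automorphism of $W$ with $\sigma(S)=S$, let $\LL_p(W,\sigma)$ be
the Loewy length of the algebra $\Sigma_k(W)^\sigma$ of fixed points; it depends on
$k$ only through $p$. Let $\sigma_0$ be conjugation by $w_0$.

\begin{maintheo}
Let $W$ be irreducible of rank $n\ge2$.
\begin{itemize}
\item[(a)] If $p=2$, then $\LL_p(W,\sigma)=n+1$ when $\sigma=1$ and $W$ has two
conjugacy classes of reflections. Otherwise $\LL_p(W,\sigma)=n$.
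\item[(b)] If $p\ne2$ and $\sigma_0\in\{1,\sigma\}$, then
$\LL_p(W,\sigma)=\lceil n/2\rceil$, except that $\LL_p(W,\sigma)=n/2+1$ when
$(W,p)$ is one of
\[
(F_4,3),\ (H_4,3),\ (H_4,5),\ (E_6,3),\ (E_8,3),\ (I_2(m),p)\text{ with }p\mid m.
\tag{$*$}
\]
\item[(c)] If $p\ne2$ and $\sigma_0\neq1$, then $\LL_p(W,1)$ is $n$ in type $A_n$,
$(n+3)/2$ in type $D_n$ ($n$ odd), $5$ in type $E_6$, and $2$ in type $I_2(m)$
($m$ odd).
\end{itemize}
\end{maintheo}

Here $A_2=I_2(3)$ and $B_2=I_2(4)$. The three cases cover all $(W,\sigma,p)$, and
the Loewy length of $\Sigma_k(W)$ for reducible $W$ follows at once
(Corollary~\ref{reducible}). The case $p=0$ is the result of \cite{At,BP,Sa}, which
thus receives a proof that needs no computer. The modular statement is not a formal
consequence of it: on reduction modulo $p$ the radical may grow, and nonzero
products may vanish.

Section~1 fixes the notation and reads Solomon's multiplication rule as a count of
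vectors in the reflection representation. Section~2 rewrites the rule in a basis
taken from \cite{BP}, where most structure constants vanish by symmetry. In
Section~3, restriction to a Sylow subgroup produces the long products responsible
for $(*)$. Parts (b) and (c) are proved in Section~4 and part (a) in Section~5,
which ends with a table of all the values.

\section{Notation, preliminaries}

\subsec{Coxeter groups}
Let $V$ be the reflection representation of $W$, with inner product
$\langle\,,\rangle$. The \emph{norm} of $\lambda\in V$ is
$\langle\lambda,\lambda\rangle$. Let $\Phi$ be the root system, with all roots of
norm $2$, and let $\alpha_s$ ($s\in S$) be the simple roots. For $J\subset S$, let
$V_J$ be the span of the $\alpha_s$ with $s\in J$, let $V^J=V_J^\perp$, and let
$w_J$ be the longest element of $W_J$. The automorphism $\sigma$ acts on $V$ as an
isometry permuting the simple roots, and $\sigma_0$ acts as $-w_0$.

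We number $S$ as in \cite{Bo}; in type $H$ we number along the diagram, with
$s_1s_2$ of order $5$. We write $\alpha_i$ for $\alpha_{s_i}$, and $134$, say, for
$\{s_1,s_3,s_4\}$. In types $B_n$ and $D_n$ we have $V=\RR^n$ and
$\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n=e_{n-1}+e_n$ in type $D_n$. If
$\sigma$ has order $2$ in type $D_n$, we may assume that it exchanges $s_{n-1}$ and
$s_n$.

\subsec{The descent algebra}
Let $X_I$ be the set of $w\in W$ such that $w(\alpha_s)$ is positive for all
$s\in I$. Put $x_I=\sum_{w\in X_I}w$ and $\Sigma_\ZZ(W)=\bigoplus_I\ZZ x_I$. We use
the following results of \cite{So}.

\begin{solomon}
For $I,J\subset S$ we have
$x_Ix_J=\sum_{d\in X_I^{-1}\cap X_J}x_{d^{-1}Id\cap J}$. The linear map
$\theta:x_I\mapsto\Ind_{W_I}^W1$ is a ring homomorphism from $\Sigma_\ZZ(W)$ to the
character ring of $W$.
\end{solomon}

We set $\Sigma_k(W)=k\otimes\Sigma_\ZZ(W)$. Note that $x_S=1$.

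By a \emph{$W$-set} we mean a finite $W$-stable subset $\Omega$ of $V$. Each orbit
in $\Omega$ contains a unique dominant vector, whose stabilizer is some $W_I$. We
let $x_\Omega$ be the sum of the corresponding elements $x_I$, one for each orbit.
Then $\theta(x_\Omega)$ is the permutation character of $\Omega$, and
$\sigma(x_\Omega)=x_{\sigma(\Omega)}$. In particular
$\sigma_0(x_\Omega)=x_{-\Omega}$, and the $x_\Omega$ with $\Omega=-\Omega$ span the
fixed points of $\sigma_0$.

Let $\omega$ be dominant with stabilizer $W_I$. The map
$d\mapsto\lambda=d^{-1}\omega$ is a bijection from $X_I^{-1}\cap X_J$ onto the set
of $\lambda\in W\omega$ with $\langle\lambda,\alpha_s\rangle\ge0$ for all $s\in J$,
and $d^{-1}Id\cap J=\{s\in J\mid\langle\lambda,\alpha_s\rangle=0\}$. So Solomon's
rule takes the following geometric form (compare Bidigare \cite{Bi}):
\begin{equation}\label{rule}
\begin{gathered}
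x_\Omega x_J=\sum_{K\subset J}a_\Omega(J,K)\,x_K,\\
a_\Omega(J,K)=\bigl|\{\lambda\in\Omega\cap V^K\mid
\langle\lambda,\alpha_s\rangle>0\text{ for all }s\in J\setminus K\}\bigr|.
\end{gathered}
\end{equation}
For any $y$, let $a_y(J,K)$ be the coefficient of $x_K$ in $yx_J$, and put
$\tau_J(y)=a_y(J,J)$. Thus $\tau_J(x_\Omega)=|\Omega\cap V^J|$. The fixed spaces of
the elements of $W$ are the conjugates of the spaces $V^J$. Hence the values of
$\theta(y)$ are the numbers $\tau_J(y)$. If $\varepsilon$ is the sign character,
Frobenius reciprocity shows that
\begin{equation}\label{sign}
\text{the coefficient of $x_\vide$ in $y\in\Sigma_\ZZ(W)$ is }\
\frac1{|W|}\sum_{w\in W}\varepsilon(w)\,\theta(y)(w).
\end{equation}

\subsec{The radical}
Throughout, we write
\[
R=\Rad\bigl(\Sigma_k(W)^\sigma\bigr),\qquad
\cR=\{y\in\Sigma_\ZZ(W)^\sigma\mid\tau_J(y)\in p\ZZ\text{ for all }J\subset S\}.
\]
By \eqref{rule}, the left regular representation of $\Sigma_k(W)$ is triangular,
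with the $\tau_J$ on the diagonal. So $R$ consists of the $\sigma$-fixed elements
killed by every $\tau_J$ (compare \cite[Theorem~3]{APW}). These equations are
defined over the prime field, and the sums over $\sigma$-orbits of the $x_I$ form a
basis of the fixed points over any ring. Therefore $R$ is spanned by the image of
$\cR$, and its nilpotency index depends only on $p$.

If $y_1,\dots,y_r\in R$, the coefficient of $x_K$ in $y_1\cdots y_rx_J$ is
\begin{equation}\label{chain}
\sum_{K=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_r=J}\ \
\prod_{i=1}^r a_{y_i}(K_i,K_{i-1}).
\end{equation}
In particular $R^{n+1}=0$.

\subsec{Coordinates in type $E$}\label{coordinates}
We use the standard models of the root lattices (see \cite[Chapter~4]{CS}). Let
$U_m=\RR^m/\RR(1,\dots,1)$, with the norm
$\sum\lambda_i^2-\frac1m(\sum\lambda_i)^2$. Then $V=U_8$ in type $E_7$ and $V=U_9$
in type $E_8$. In type $E_6$ we have $V=U_6\oplus\RR\beta$, where $\beta$ is the
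highest root. In all three cases
\[
\alpha_1=e_1-e_2,\quad\alpha_3=e_2-e_3,\quad\alpha_4=e_3-e_4,\quad\dots,\quad
\alpha_n=e_{n-1}-e_n,
\]
and in type $E_6$ we have $\alpha_2=e_4+e_5+e_6+\beta/2$.

Let $\Omega_N$ be the set of vectors of norm $N$ in the root lattice, so that
$\Omega_2=\Phi$. In type $E_7$, let $\Omega_{3/2}$ be the set of the $56$ minuscule
weights. Up to sign and permutation of the coordinates, these sets are as follows.
Exponents denote repetition, and $\bar1=-1$.
\[
\begin{array}{c|l|l}
E_6&\Omega_2&(1,\bar1,0^4),\quad\beta,\quad(1^3,0^3)\pm\beta/2\\
&\Omega_4&(1^2,\bar1^2,0^2),\quad(1,\bar1,0^4)\pm\beta,\quad(2,1,0^4)\pm\beta/2\\
\hline
E_7&\Omega_{3/2}&(1^2,0^6)\\
&\Omega_2&(1,\bar1,0^6),\quad(1^4,0^4)\\
&\Omega_4&(1^2,\bar1^2,0^4),\quad(2,1^2,0^5)\\
\hline
E_8&\Omega_2&(1,\bar1,0^7),\quad(1^3,0^6)\\
&\Omega_4&(1^2,\bar1^2,0^5),\quad(2,1,0^7),\quad(1^4,\bar1,0^4)\\
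&\Omega_6&(1^3,\bar1^3,0^3),\quad(2,\bar1^2,0^6),\quad(2,1^2,\bar1,0^5),\quad
(1^5,\bar1^2,0^2)
\end{array}
\]
In type $E_6$ we also need the orbit $\Lambda$ of the fundamental weight attached
to $s_1$. Its $27$ elements are the $e_i\pm\beta/2$ and the $-e_i-e_j$ ($i<j$).

For $J\subset S\setminus\{s_2\}$, a vector lies in $V^J$ when its coordinates are
constant on certain intervals. All the numbers tabulated below in type $E$ are
obtained by counting such vectors in these lists.

\section{A signed multiplication rule}

\subsec{The basis $(z_J)$}
For $J\subset S$, put
\[
z_J=\sum_{L\subset J}(-1)^{|J\setminus L|}\,2^{|L|}\,x_L,\qquad\text{so that}\qquad
2^{|J|}x_J=\sum_{L\subset J}z_L .
\]
Up to powers of $2$, these are the elements $x'_J$ of \cite[\S2]{BP}. They form a
basis of $\Sigma_k(W)$ when $p\ne2$.

\begin{prop}\label{signed}
If $\Omega$ is a $W$-set, then $x_\Omega z_J=\sum_{K\subset J}c_\Omega(J,K)z_K$,
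where
\[
c_\Omega(J,K)=\sum_{\lambda\in\Omega\cap V^K}\ \prod_{s\in J\setminus K}
\sgn\langle\lambda,\alpha_s\rangle\qquad(\sgn0=0).
\]
\end{prop}

\begin{proof}
Represent $x_J$ by the monomial $\prod_{s\in J}T_s$ in commuting variables. Then
$z_J$ is represented by $\prod_{s\in J}(2T_s-1)$. By \eqref{rule}, left
multiplication by $x_\Omega$ is a sum of substitutions, one for each
$\lambda\in\Omega$: the variable $T_s$ is replaced by $1$, $T_s$ or $0$ according
as $\langle\lambda,\alpha_s\rangle$ is positive, zero or negative. The factor
$2T_s-1$ then becomes $1$, $2T_s-1$ or $-1$.
\end{proof}

We define $c_y(J,K)$ for all $y$ by linearity. Since $c_y(J,J)=\tau_J(y)$, formula
\eqref{chain} remains true for $p\neq2$ with $z$ and $c$ in place of $x$ and $a$.

In the next lemma, (a) is essentially in \cite[\S2]{BP}. Part (b) is the
counterpart of a criterion of Saliola \cite[\S5]{Sa} for the absence of arrows in
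the quiver. Our version needs no idempotents, so it applies when $p$ divides $|W|$.

\begin{lem}\label{vanish}
Let $K\subset J$ and $y\in\Sigma_\ZZ(W)$. Then $c_y(J,K)=0$ in each of the
following cases.
\begin{itemize}
\item[(a)] $\sigma_0(y)=y$ and $|J\setminus K|$ is odd.
\item[(b)] Some $w\in W$ stabilizes $V_K$ and multiplies each $\alpha_s$,
$s\in J\setminus K$, by a sign, and the product of these signs is $-1$.
\item[(c)] Some $s\in J\setminus K$ commutes with all elements of $J$.
\item[(d)] $J\setminus K=\{s\}$ and $s$ commutes with $w_J$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $y=x_\Omega$, with $\Omega=-\Omega$ in case (a). The map
$\lambda\mapsto-\lambda$ in case (a), or $\lambda\mapsto w\lambda$ in case (b),
permutes $\Omega\cap V^K$ and changes the sign of every term of $c_\Omega(J,K)$.
For (c) and (d), apply (b) with $w=s$ and $w=w_J$ respectively.
\end{proof}

\subsec{Strings}
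A \emph{string} is a sequence $(t_1,\dots,t_m)$ in $S$ which forms, in this order,
a diagram of type $A_m$. Given a string, we put
\[
J_j=\{t_1,\dots,t_j\},\qquad\gamma_j(y)=c_y(J_{j+2},J_j).
\]
Let $\cN$ be the group of all $y\in\Sigma_\ZZ(W)$ with $\sigma_0(y)=y$ and
$\theta(y)=0$.

\begin{prop}\label{string}
Let $y_1,\dots,y_r\in\cN$, let $m\ge2r+1$, and let $L\subset J_m$ with
$|L|\le2r+1$. The coefficient of $z_{\{t_1\}}$ in $y_1\cdots y_rz_L$ is
$\prod_{i=1}^r\gamma_{2i-1}(y_i)$ if $L=J_{2r+1}$, and is $0$ otherwise.
\end{prop}

\begin{proof}
Consider a chain $\{t_1\}=K_0\subsetneq\dots\subsetneq K_r=L$ with all
$c_{y_i}(K_i,K_{i-1})$ nonzero. By Lemma~\ref{vanish}(a) and the bound on $|L|$,
each step adds exactly two elements. We show by induction that $K_i=J_{2i+1}$.

Suppose that $K=K_{i-1}=J_{2i-1}$ and that $J=K_i\neq J_{2i+1}$. By
Lemma~\ref{vanish}(c), $J\setminus K$ must be a connected component of $J$, of type
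$A_2$. The group it generates acts on $\Omega\cap V^K$, for any $W$-set $\Omega$.
An orbit of size $1$, $3$ or $6$ contributes $0$, $-1$ or $-2$ respectively to
$c_\Omega(J,K)$. So $c_y(J,K)=-\frac13(\tau_K(y)-\tau_J(y))$ for every $y$. This is
zero for $y=y_i$, a contradiction.
\end{proof}

\begin{coro}\label{stringcoro}
Assume that $p\ne2$, that $m\ge2r+1$, and that $y_1,\dots,y_r\in\cN$ are such that
each $\gamma_{2i-1}(y_i)$ is nonzero in $k$. Then $y_1\cdots y_r\ne0$ in
$\Sigma_k(W)$. If $m\ge2r+2$, then
$y=x_{\{t_1,\dots,t_{2r+1}\}}-x_{\{t_2,\dots,t_{2r+2}\}}$ lies in $\Ker\theta$, and
$y_1\cdots y_ry\ne0$ in $\Sigma_k(W)$.
\end{coro}

\begin{proof}
The two subsets defining $y$ are conjugate. Now apply Proposition~\ref{string} to
$z_{J_{2r+1}}$, and to the expansion of $y$ in the basis $(z_L)$.
\end{proof}

To compute $\gamma_j$, let $N_j(\Omega)$ be the number of
$\lambda\in\Omega\cap V^{J_j}$ with
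$\langle\lambda,\alpha_{t_{j+1}}\rangle<0<
\langle\lambda,\alpha_{t_{j+1}}+\alpha_{t_{j+2}}\rangle$. When
$\alpha_{t_i}=e_i-e_{i+1}$ for all $i$, these conditions read
\[
\lambda_1=\dots=\lambda_{j+1},\qquad\lambda_{j+2}>\lambda_1>\lambda_{j+3}.
\]

\begin{lem}\label{gamma}
We have $\gamma_j(x_\Omega)=-2N_j(\Omega)-\tau_{J_{j+1}}(x_\Omega)
+\tau_{J_{j+2}}(x_\Omega)$.
\end{lem}

\begin{proof}
For $\lambda\in\Omega\cap V^{J_j}$, put $A=\langle\lambda,\alpha_{t_{j+1}}\rangle$
and $B=\langle\lambda,\alpha_{t_{j+2}}\rangle$. The reflection $t_{j+2}$ permutes
these vectors and sends $(A,B)$ to $(A+B,-B)$. Hence
$\gamma_j(x_\Omega)=\sum_{B>0}(\sgn A-\sgn(A+B))$. The summand is $-2$ if
$A<0<A+B$, it is $-1$ if $A=0$ or $A+B=0$, and it is $0$ otherwise. The vectors
with $B>0$ and $A+B=0$ correspond under $t_{j+2}$ to those with $B<0$ and $A=0$. So
the number of summands equal to $-1$ is the number of $\lambda$ with $A=0\neq B$.
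\end{proof}

\section{Restriction to a Sylow subgroup}

In this section $p>0$. We use a device of Blichfeldt \cite{Bl}: a suitable
polynomial in a character is a multiple of the regular character.

\begin{lem}\label{sylow}
Let $\Omega$ be a $\sigma$-stable $W$-set, and let $b_1,\dots,b_r$ be integers
congruent to $|\Omega|$ modulo $p$. Assume that, for every $p$-element $w\ne1$ of
$W$, the number of fixed points of $w$ in $\Omega$ is one of the $b_i$. If
$\prod_i(|\Omega|-b_i)$ has the same $p$-adic valuation as $|W|$, then $R^r\ne0$.
\end{lem}

\begin{proof}
Put $y_i=(x_\Omega-b_i)-(x_\Omega-b_i)^p$. By Fermat's theorem, $y_i\in\cR$. Let
$P$ be a Sylow $p$-subgroup of $W$. The virtual character
$\chi=\theta(y_1\cdots y_r)$ vanishes on $P\setminus\{1\}$, and
\[
\chi(1)=\prod_i(|\Omega|-b_i)\bigl(1-(|\Omega|-b_i)^{p-1}\bigr)
\]
has the same valuation as $|P|$. So the trivial character occurs in $\chi|_P$ with
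multiplicity prime to $p$. Hence $y_1\cdots y_r\notin p\Sigma_\ZZ(W)$.
\end{proof}

\begin{coro}\label{exceptions}
If $p$ is odd and $(W,p)$ is in the list $(*)$, then $R^{n/2}\ne0$.
\end{coro}

\begin{proof}
Take $\Omega=\Phi$. Let $w\neq1$ be a $p$-element. After conjugation, its fixed
space is some $V^J$. Then $w$ lies in $W_J$ and fixes no nonzero vector of $V_J$.
As $w$ has odd order, each component of $J$ has even rank. No component has type
$B$ or $D$, and a component of type $A_l$ can occur only if $l+1$ is a power of
$p$. This leaves $J=S$ and the types listed below. The $b_i$ are the numbers of
roots in $V^J$, with $0$ for $J=S$.
\[
\begin{array}{c|c|c|c|c}
(W,p)&J\ne S&b_i&\prod(|\Phi|-b_i)&p\text{-part of }|W|\\
\hline
(F_4,3)&A_2&6,\,0&42\cdot48&3^2\\
(H_4,3)&A_2&6,\,0&114\cdot120&3^2\\
(H_4,5)&I_2(5)&10,\,0&110\cdot120&5^2\\
(E_6,3)&A_2,\ 2A_2&12,\,6,\,0&60\cdot66\cdot72&3^4\\
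(E_8,3)&A_2,\ 2A_2,\ E_6&72,\,12,\,6,\,0&168\cdot228\cdot234\cdot240&3^5\\
(I_2(m),p)&\text{none}&0&2m&p\text{-part of }m
\end{array}
\]
In each row, Lemma~\ref{sylow} applies with $r=n/2$.
\end{proof}

\begin{coro}\label{BD2}
Let $p=2$. In type $B_n$ with $\sigma=1$, we have $R^n\ne0$. In type $D_n$ with
$\sigma^2=1$, we have $R^{n-1}\ne0$.
\end{coro}

\begin{proof}
Take $\Omega=\{\pm e_1,\dots,\pm e_n\}$. An element $w\ne1$ has $2j$ fixed points
in $\Omega$, where $0\le j\le n-1$ in type $B_n$ and $0\le j\le n-2$ in type $D_n$.
In both cases $\prod_j(2n-2j)=|W|$.
\end{proof}

\section{Loewy length in characteristic different from $2$}

In this section $p\ne2$, and $W$ is irreducible of rank $n\ge2$.

\subsec{Upper bound}
We begin with the situation of part (b) of the Theorem.

\begin{prop}\label{upperb}
Assume that $\sigma_0\in\{1,\sigma\}$. Then
$\LL_p(W,\sigma)\le\lfloor n/2\rfloor+1$. If $(W,p)$ is not in the list $(*)$, then
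$\LL_p(W,\sigma)\le\lceil n/2\rceil$.
\end{prop}

\begin{proof}
By Lemma~\ref{vanish}(a), each step of a chain contributing to \eqref{chain} in the
basis $(z_J)$ adds at least two elements. This proves the first claim, and the
second one for odd $n$.

Let $n=2r$, and let $y_1,\dots,y_r\in\cR$. The same argument shows that the image
of $y=y_1\cdots y_r$ in $\Sigma_k(W)$ is a multiple of $z_\vide=x_\vide$. So we
must decide whether the coefficient $\xi$ of $x_\vide$ in $y$ lies in $p\ZZ$. All
values of $\theta(y)$ lie in $p^r\ZZ$. By \eqref{sign}, we get $\xi\in p\ZZ$ unless
$p>0$ and $p^r$ divides $|W|$.

The valuation of $N!$ at $p$ is at most $(N-1)/(p-1)$, with equality only if $N$ is
a power of $p$. The groups $F_4$, $H_4$, $E_6$ and $E_8$ have orders $2^73^2$,
$2^63^25^2$, $2^73^45$ and $2^{14}3^55^27$. So $p^r$ divides $|W|$ only in the
cases $(*)$, and in type $A_n$ when $p=3$ and $n+1\ge9$ is a power of $3$.

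In this last case, $|W|$ has valuation exactly $r$. Put $f_i=\theta(y_i)/3$ and
$f=f_1\cdots f_r$. These are class functions with integer values, and it suffices
to prove that $3$ divides $\sum_w\varepsilon(w)f(w)$. Let $P$ be a Sylow
$3$-subgroup of $W$. Letting $P$ act by conjugation, we may restrict the sum to the
centralizer of $P$. Now $P$ is an iterated wreath product of groups of order $3$,
and it contains an $(n+1)$-cycle. Its centralizer is therefore its centre, which is
$\{1,h^3,h^{-3}\}$ for a power $h$ of this cycle having order $9$. In any
$\langle h\rangle$-set, the points moved by $h^3$ form orbits of size $9$. So
$\theta(y_i)(1)\equiv\theta(y_i)(h^{\pm3})$ modulo $9$. Hence
$f(1)\equiv f(h^{\pm3})$ modulo $3$, and the sum is divisible by $3$.
\end{proof}

\begin{prop}\label{upperc}
We have $\LL_p(W,1)\le n$. Moreover $\LL_p(E_6,1)\le5$, and
$\LL_p(D_n,1)\le(n+3)/2$ for odd $n$.
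\end{prop}

\begin{proof}
Call a pair $K\subsetneq J$ \emph{allowed} if $c_y(J,K)\ne0$ for some
$y\in\Sigma_\ZZ(W)$. If $R^r\ne0$, there is a chain
$K_0\subsetneq\dots\subsetneq K_r$ in $S$ all of whose steps are allowed. The pair
$\vide\subsetneq\{s\}$ is not allowed, by Lemma~\ref{vanish}(c). So $r\le n-1$.

\smallskip
\emph{Type $E_6$.} A subset $J$ of type $A_2$ or $A_3$ is conjugate to a subset of
$2345$, and $w_{2345}$ acts as $-1$ on $V_{2345}$. So some element of $W$ acts as
$-1$ on $V_J$. By Lemma~\ref{vanish}(b), no pair $K\subsetneq J$ with
$|J\setminus K|=1$ is allowed for such a $J$.

Suppose that $r=5$, so that $|K_1|\le2$ and $|K_2|\le3$. By the above and
Lemma~\ref{vanish}(c), the first step forces $K_0=\vide$ and $K_1$ of type $A_2$.
Then $K_2$ has type $A_3$ or $A_2\times A_1$, and in neither case is the second
step allowed. Hence $R^5=0$.

\smallskip
\emph{Type $D_n$, $n$ odd.} We follow the count of Saliola \cite[\S6]{Sa}. For
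$J\subset S$, join $i$ and $j$ if some $\alpha_s$ with $s\in J$ has support
$\{i,j\}$. Call the connected components of $\{1,\dots,n\}$ the \emph{parts} of
$J$. If $s_{n-1},s_n\in J$, the part containing $n$ is the \emph{zero part}. All
other parts are \emph{blocks}. Let $e(J)$ and $o(J)$ be the numbers of blocks of
even and of odd size. Then $d(J)=e(J)+o(J)$ is equal to $n-|J|$, and
$d(J)+e(J)\le n$.

Let $K\subsetneq J$ be allowed. For a part $B$ of $J$, let $\nu(B)$ be the number
of $s\in J\setminus K$ such that $\alpha_s$ is supported in $B$. If $B$ is a block,
it is a union of $\nu(B)+1$ blocks of $K$. If $B$ is the zero part, it contains
exactly $\nu(B)$ blocks of $K$. Changing the signs of the coordinates in a union of
parts of $J$ gives an element of $W$, provided that this union has even size. So,
by Lemma~\ref{vanish}(b), $\nu$ is even on the parts of even size, and has constant
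parity on the parts of odd size. This has two consequences.
\begin{itemize}
\item[(1)] We have $e(J)\le e(K)$. Indeed, an even block of $J$ is a union of an
odd number of blocks of $K$, and one of these must be even.
\item[(2)] If $|J\setminus K|=1$, then $o(K)\le1$. Indeed, the part $B$ with
$\nu(B)=1$ is the only odd part of $J$, so it contains all odd blocks of $K$. It
either contains just one block of $K$, or is the union of an odd block and an even
block.
\end{itemize}
If every step of our chain adds at least two elements, then $2r\le n$. Otherwise,
let $j$ be minimal with $|K_{j+1}\setminus K_j|=1$. Then $2j\le d(K_0)-d(K_j)$ and
$r-j\le d(K_j)$. By (1) and (2),
\[
2r\le d(K_0)+d(K_j)\le\bigl(n-e(K_0)\bigr)+\bigl(e(K_j)+1\bigr)\le n+1.\qedhere
\]
\end{proof}

\subsec{Types $A$, $B$ and $D$}
In type $A_n$, Atkinson's element $a=x_{S\setminus\{s_n\}}-x_{S\setminus\{s_1\}}$
lies in $\Ker\theta$ and satisfies
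\begin{equation}\label{atkinson}
a^{n-1}=\pm\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}x_{\{s_{j+1}\}};
\end{equation}
see \cite[proof of Corollary 3.5]{At} or the last section of \cite{AW}. So
$a^{n-1}$ is nonzero over every field. As in \cite[\S5]{BP}, note that
$\sigma_0(a)=-a$, so that $a^2$ is fixed by $\sigma_0$. Hence $\LL_p(A_n,1)\ge n$
and $\LL_p(A_n,\sigma_0)\ge\lceil n/2\rceil$.

\begin{prop}\label{BD}
Let $W$ be of type $B_n$ with $n\ge3$, or $D_n$ with $n\ge4$, and let
$\sigma^2=1$. Then $\LL_p(W,\sigma)\ge\lceil n/2\rceil$. If $n$ is odd, then
$\LL_p(D_n,1)\ge(n+3)/2$.
\end{prop}

\begin{proof}
We use the string $(s_1,\dots,s_{n-1})$. For $2\le m\le n-2$, let $\Omega$ and
$\Omega'$ be the sets of all signed permutations of $(2,1^m,0^{n-m-1})$ and of
$(1,2^m,0^{n-m-1})$. Put $u_m=x_\Omega-x_{\Omega'}$. Exchanging the absolute values
$1$ and $2$ is a $W$-equivariant bijection $\Omega\to\Omega'$. So $u_m\in\cN$, and
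$u_m$ is fixed by $\sigma$.

Consider the vectors counted by $N_{m-1}$. Those with $\lambda_1=0$ are matched by
this bijection. There is no other such vector in $\Omega'$. There are exactly two
others in $\Omega$, namely $(1^m,2,0,0,\dots)$ and $(\bar1^m,0,-2,0,\dots)$. By
Lemma~\ref{gamma},
\[
\gamma_{m-1}(u_m)=-4.
\]
Let $r=\lfloor n/2\rfloor-1$ and $u=u_2u_4\cdots u_{2r}\in R^r$. If $n$ is even,
Corollary~\ref{stringcoro} gives $u\ne0$, as required. In type $B_n$ with $n$ odd,
it gives $R^{r+1}\ne0$, again as required.

Now let $W$ be of type $D_n$ with $n=2r+3$. Put $I=S\setminus\{s_n\}$ and
$I'=S\setminus\{s_{n-1}\}$. As in \cite[\S5]{BP}, consider $v=x_I-x_{I'}$, which
lies in $\Ker\theta$ because $I'=\sigma_0(I)$. We have
$v=x_{\Omega^+}-x_{\Omega^-}$, where $\Omega^\pm$ is the set of vectors in
$\{1,-1\}^n$ whose coordinates have product $\pm1$. The vectors of $\Omega^\pm$ in
$V^{J_{n-2}}$ are $(1^{n-1},\pm1)$ and $(\bar1^{n-1},\pm1)$. Hence
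$c_v(I,J_{n-2})=-2$ and $c_v(I',J_{n-2})=2$.

Modulo the $z_L$ with $|L|\le n-2$, we have $v\equiv2^{1-n}(z_I-z_{I'})$. So $v^2$
is a combination of elements $z_L$ with $|L|\le n-2$ and with $L\subset I$ or
$L\subset I'$, and the coefficient of $z_{J_{n-2}}$ is $-2^{3-n}$. Both $I$ and
$I'$ are strings beginning with $s_1,\dots,s_{n-2}$. By Proposition~\ref{string},
$uv^2\ne0$. For $\sigma=1$ this gives $R^{r+2}\ne0$. Since $v^2$ is fixed by
$\sigma_0$, it gives $R^{r+1}\ne0$ for $\sigma=\sigma_0$.
\end{proof}

\subsec{Type $E$}
We use the coordinates of \S\ref{coordinates}.

\begin{prop}\label{E6}
We have $\LL_p(E_6,1)\ge5$ and $\LL_p(E_6,\sigma_0)\ge3$.
\end{prop}

\begin{proof}
Let $a=x_\Lambda-x_{-\Lambda}=x_{23456}-x_{12345}\in\Ker\theta$. Since $a^2$ is
fixed by $\sigma_0$, it suffices to show that $a^4\ne0$. We compute the coefficient
of $z_{15}$ in $a^4=a^3\cdot a$. It is $-2^{-5}$ times the coefficient of $z_{15}$
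in $a^3z_{12345}$, which is a sum over the chains
$15\subsetneq K_1\subsetneq K_2\subsetneq12345$. The element $w_{12345}$ commutes
with $s_3$ and $s_4$. So we may assume that $K_2=1345$, by Lemma~\ref{vanish}(d).

The weights in $\Lambda$ are minuscule, so $c_a(K\cup\{s\},K)=2g(K,s)$, where
$g(K,s)=\sum_{\lambda\in\Lambda\cap V^K}\langle\lambda,\alpha_s\rangle$. We find:
\[
\begin{array}{c|l|l}
K&\Lambda\cap V^K&g(K,s)\\
\hline
1345&e_6\pm\beta/2&g(K,s_2)=1\\
135&e_6\pm\beta/2,\ \ -e_4-e_5&g(K,s_4)=1\\
145&e_6\pm\beta/2,\ \ -e_1-e_2&g(K,s_3)=-1\\
15&e_3\pm\beta/2,\ \ e_6\pm\beta/2,&g(K,s_3)=-2\\
&-e_1-e_2,\ \ -e_4-e_5,\ \ -e_3-e_6&g(K,s_4)=2
\end{array}
\]
The two chains, through $135$ and through $145$, contribute $2^3\cdot(-2)$ each.
So the coefficient of $z_{15}$ in $a^4$ is $1$.
\end{proof}

\begin{prop}\label{E78}
We have $\LL_p(E_7,1)\ge4$ and $\LL_p(E_8,1)\ge4$.
\end{prop}

\begin{proof}
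We use the string $(s_1,s_3,s_4,\dots,s_n)$, of length $n-1$. By
Corollary~\ref{stringcoro}, it suffices to show that the group $\gamma_j(\cN)$
contains a power of $2$, for $j=1,3$ in type $E_7$ and for $j=1,3,5$ in type $E_8$.

Since $w_0$ is central, every commutator $[y,y']=yy'-y'y$ lies in $\cN$. Put
$\delta_j=\tau_{J_j}-\tau_{J_{j+2}}$. By Lemma~\ref{vanish}(a),
$\gamma_j(yy')=\gamma_j(y)\tau_{J_{j+2}}(y')+\tau_{J_j}(y)\gamma_j(y')$. Hence
\[
\gamma_j([y,y'])=\delta_j(y)\gamma_j(y')-\delta_j(y')\gamma_j(y).
\]
In the following table, the values of $\tau$ and $N_j$ are counted in the lists of
\S\ref{coordinates}, and $\gamma_j$ is given by Lemma~\ref{gamma}.
\[
\begin{array}{c|c|l|rrr|r|r|r}
W&j&\Omega&\tau_{J_j}&\tau_{J_{j+1}}&\tau_{J_{j+2}}&N_j&\delta_j&\gamma_j\\
\hline
E_7&1&\Omega_{3/2}&32&20&12&0&20&-8\\
&&\Omega_2&60&30&14&1&46&-18\\
\cline{2-9}
&3&\Omega_{3/2}&12&6&2&0&10&-4\\
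&&\Omega_2&14&6&2&1&12&-6\\
&&\Omega_4&30&6&0&2&30&-10\\
\hline
E_8&1&\Omega_2&126&72&40&1&86&-34\\
&&\Omega_4&756&270&90&40&666&-260\\
&&\Omega_6&2072&720&240&122&1832&-724\\
\cline{2-9}
&3&\Omega_2&40&20&8&1&32&-14\\
&&\Omega_4&90&30&12&8&78&-34\\
\cline{2-9}
&5&\Omega_2&8&2&0&1&8&-4\\
&&\Omega_4&12&4&0&0&12&-4
\end{array}
\]
For example, the four shapes of vectors in $\Omega_6$ give $N_1=30+10+72+10$. The
first three rows for $E_8$ contain the familiar theta coefficients of the lattices
$E_7$, $E_6$ and $D_5$.

Write $[N,N']$ for $[x_{\Omega_N},x_{\Omega_{N'}}]$. In type $E_7$ we obtain
\[
\gamma_1([2,\tfrac32])=-8,\qquad\gamma_3([2,\tfrac32])=12,\qquad
\gamma_3([\tfrac32,4])=20.
\]
In type $E_8$ we obtain
\[
\gamma_1([2,4])=284,\quad\gamma_1([2,6])=24,\quad\gamma_3([2,4])=4,\quad
\gamma_5([2,4])=16.
\]
Since $\gcd(12,20)=\gcd(284,24)=4$, the result follows.
\end{proof}

\subsec{Proof of parts (b) and (c)}
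The upper bounds are Propositions~\ref{upperb} and~\ref{upperc}. In the cases
$(*)$, the lower bound of (b) is Corollary~\ref{exceptions}. The other lower bounds
have been proved above, except in the dihedral types, in types $H_3$, $H_4$ and
$F_4$, and in type $D_4$ with $\sigma$ of order $3$. For a dihedral group there is
nothing to prove in (b). In each remaining case the claim is that $R\ne0$. Take
$s,t\in S$ with $st$ of odd order $>1$. Then the sum of the images of
$x_{\{s\}}-x_{\{t\}}$ under the elements of $\langle\sigma\rangle$ is a nonzero
element of $R$. \qed

\section{Loewy length in characteristic $2$}

In this section $p=2$. Until \S\ref{conclusion}, $W$ is irreducible of rank
$n\ge2$. We return to the basis $(x_J)$.

\subsec{Upper bound}
We know that $R^{n+1}=0$. The next result gives the rest of the upper bound. For
type $A$ it is due to Atkinson and van Willigenburg \cite{AW}.

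\begin{prop}\label{upper2}
If all reflections of $W$ are conjugate, or if $\sigma\ne1$, then $R^n=0$.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_n\in\cR$. Modulo $2$, their product is $x_\vide$ times the sum
\eqref{chain} over all maximal chains from $\vide$ to $S$.

Assume first that all reflections are conjugate. Then $\tau=\tau_{\{s\}}$ does not
depend on $s$. Neither does $a_y(\{s\},\vide)=\frac12(\tau_\vide(y)-\tau(y))$. Let
$J=\{s,t\}$, let $m$ be the order of $st$, and let $\Omega$ be a $W$-set. We count
the $\lambda\in\Omega$ whose projection to $V_J$ is nonzero and fixed by a
reflection of $W_J$. Counting by reflections gives
$m(\tau(x_\Omega)-\tau_J(x_\Omega))$. Counting by $W_J$-orbits gives
$m(a_\Omega(J,\{s\})+a_\Omega(J,\{t\}))$. Hence
\[
a_y(J,\{s\})+a_y(J,\{t\})=\tau(y)-\tau_J(y),
\]
which is even for $y\in\cR$. So, once $K_2,\dots,K_n$ are fixed, the two choices of
$K_1$ together contribute an even number to \eqref{chain}.

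Assume now that there are two classes of reflections and that $\sigma\ne1$. Then
$W$ is dihedral or of type $F_4$, and $\sigma$ is an involution with no fixed point
in $S$. It pairs off the maximal chains, and paired chains contribute equally.
\end{proof}

\subsec{Lower bound}
Let $\Omega$ be a $\sigma$-stable $W$-set with $\Omega=-\Omega$ and
$0\notin\Omega$. Then $x_\Omega\in\cR$. Put $f_\Omega(J)=\frac12|\Omega\cap V^J|$;
for example, $f_\Phi(J)$ is the number of positive roots orthogonal to $V_J$. By
\eqref{rule},
$a_\Omega(J,J\setminus\{s\})=f_\Omega(J\setminus\{s\})-f_\Omega(J)$. Define a
linear operator $\partial_\Omega$ on $\Sigma_k(W)$ by
\[
\partial_\Omega x_J=\sum_{s\in J}
\bigl(f_\Omega(J\setminus\{s\})-f_\Omega(J)\bigr)\,x_{J\setminus\{s\}} .
\]
For $r$ such sets $\Omega,\dots,\Omega'$, the element
$\partial_\Omega\cdots\partial_{\Omega'}x_S$ is the component of
$x_\Omega\cdots x_{\Omega'}$ on the $x_K$ with $|K|=n-r$. If it is nonzero, then
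$R^r\ne0$.

\begin{prop}\label{lowerplus}
If $W$ has two classes of reflections and $\sigma=1$, then $R^n\ne0$.
\end{prop}

\begin{proof}
For type $B_n$, see Corollary~\ref{BD2}.

In type $I_2(2m)$, let $S=\{s,t\}$, and let $\Omega$ and $\Omega'$ be the orbits of
the fundamental weights fixed by $s$ and by $t$. Then
$\partial_\Omega x_S=x_{\{s\}}$, while
$\partial_\Omega x_{\{s\}}=(m-1)x_\vide$ and
$\partial_{\Omega'}x_{\{s\}}=mx_\vide$. One of the last two is nonzero.

In type $F_4$, let $\Omega=W\alpha_3$ (the short roots, in the crystallographic
normalization). Then $x_\Omega=x_{123}$, and $f_\Omega$ takes the values
$1,3,1,2,6,3,12$ on the subsets $123,12,13,23,2,3,\vide$. So $\partial_\Omega$ maps
$x_S\mapsto x_{123}\mapsto x_{23}\mapsto x_3\mapsto x_\vide$.
\end{proof}

\begin{prop}\label{lower2}
For every $\sigma$, we have $R^{n-1}\ne0$.
\end{prop}

\begin{proof}
If $n=2$, then $x_\vide\in R$. In type $A_n$, use \eqref{atkinson}: the element $a$
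is fixed by $\sigma_0$ modulo $2$. Types $B_n$ and $D_n$ are covered by
Corollary~\ref{BD2}, except for $D_4$ with $\sigma$ of order $3$.

\smallskip
\emph{Type $D_4$.} Let $y=x_{234}+x_{123}+x_{124}\in\cR$, and write accordingly
$\theta(y)=\pi_1+\pi_2+\pi_3$. By \eqref{sign}, the coefficient of $x_\vide$ in
$y^3$ is the multiplicity of $\varepsilon$ in $(\pi_1+\pi_2+\pi_3)^3$. The diagram
automorphisms permute the $\pi_i$ as the full symmetric group. So this multiplicity
is congruent modulo $2$ to the multiplicity of $\varepsilon$ in $\pi_1^3$, which is
the number of regular orbits of $W$ on $\{\pm e_1,\dots,\pm e_4\}^3$. There is
exactly one such orbit. Hence $y^3\ne0$.

\smallskip
\emph{Types $H_3$, $H_4$ and $F_4$.} In type $H_3$, the function $f_\Phi$ is $1$ on
$13$ and $2$ on singletons. In type $H_4$, it is $1,5,3,2$ on $123,12,23,13$, and
$15$ on singletons. In type $F_4$, it is $1$ on $123$ and $234$, $3$ on $12$ and
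$34$, $4$ on $23$, $2$ on $13$ and $24$, and $9$ on singletons. So $\partial_\Phi$
acts as follows:
\[
\begin{array}{ll}
H_3:&x_S\mapsto x_{13}\mapsto x_1+x_3,\\
H_4:&x_S\mapsto x_{123}\mapsto x_{13}\mapsto x_1+x_3,\\
F_4:&x_S\mapsto x_{123}+x_{234}\mapsto x_{13}+x_{24}\mapsto x_1+x_2+x_3+x_4.
\end{array}
\]

\smallskip
\emph{Type $E_n$: the last two factors.} On the subsets of $S\setminus\{s_2\}$ of
type $A_1$, $A_2$ and $2A_1$, the lists of \S\ref{coordinates} give:
\[
\begin{array}{c|ccc|cc}
&f_\Phi(A_1)&f_\Phi(A_2)&f_\Phi(2A_1)&f_{\Omega_4}(A_2)&f_{\Omega_4}(2A_1)\\
\hline
E_6&15&6&6&18&9\\
E_7&30&15&13&45&36\\
E_8&63&36&30&135&126
\end{array}
\]
Let $(s,t,u)$ be a string in $S\setminus\{s_2\}$. The last two columns have
opposite parities, so $\partial_{\Omega_4}x_{\{s,t,u\}}$ is either
$x_{\{s,t\}}+x_{\{t,u\}}$ or $x_{\{s,u\}}$. In both cases, the first three columns
show that
\begin{equation}\label{last}
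\partial_\Phi\partial_{\Omega_4}x_{\{s,t,u\}}=x_{\{s\}}+x_{\{u\}}.
\end{equation}

\smallskip
\emph{Type $E_6$.} We have $\partial_\Phi x_S=x_{13456}$. Let
$\Omega=\Lambda\cup-\Lambda$. On subsets of $13456$ of type $A_5$, $A_4$, $A_3A_1$,
$2A_2$, the function $f_\Omega$ takes the values $0,2,1,0$. So
$\partial_\Omega x_{13456}=x_{1346}+x_{1456}$. On types $A_3A_1$, $A_3$, $A_2A_1$,
$3A_1$, the function $f_\Phi$ takes the values $1,2,3,1$. So $\partial_\Phi$ sends
this element to $x_{134}+x_{456}$. Then \eqref{last} gives $x_1+x_6$. All five
$W$-sets used are stable under $\sigma_0$, so $R^5\ne0$.

\smallskip
\emph{Types $E_7$ and $E_8$.} Let $L=134567$, of type $A_6$. We first obtain $x_L$
from $x_S$ by applying $n-6$ operators. In type $E_7$, use the orbit of the
fundamental weight fixed by $W_L$.

In type $E_8$, we have $\partial_\Phi x_S=x_I$, where $I=1234567$. Let $\beta$ be
the highest root, which spans $V^I$. Let $\Omega$ be the orbit of the fundamental
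weight whose stabilizer has type $A_6\times A_1$. Then $f_\Omega(I)=0$. Let
$K\subset I$ with $|K|=6$. The reflection $s_\beta$ permutes the lines of the plane
$V^K$, and fixes only $\RR\beta$ and the line $\ell$ orthogonal to $\beta$. So
$f_\Omega(K)$ is odd if and only if $\ell$ meets $\Omega$, that is, if and only if
the pointwise stabilizer of $\ell$ has type $A_6\times A_1$. This stabilizer has
rank $7$ and contains $W_K\times\langle s_\beta\rangle$. A group of type
$A_6\times A_1$ has no proper reflection subgroup of rank $7$, so the condition
forces $K=L$. Conversely, it holds for $K=L$, because the lattice $A_6\oplus A_1$
has squarefree determinant $14$ and is therefore primitive in the root lattice.
Thus $\partial_\Omega x_I=x_L$.

Now label the subsets of $L$ by compositions of $7$ in the usual way, and write
$[\mu]$ for the basis element labelled by $\mu$. The value of $f_\Phi$ depends only
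on the underlying partition:
\[
\begin{array}{c|c|ccc|cccc|ccc}
&7&61&52&43&511&421&331&322&4111&3211&2221\\
\hline
E_7&0&1&0&1&3&2&3&1&7&6&4\\
E_8&1&4&3&2&10&7&6&6&20&15&13
\end{array}
\]
The two rows have opposite parities throughout. So in both types $\partial_\Phi$
acts by
\begin{align*}
[7]&\mapsto[61]+[16]+[43]+[34]\\
&\mapsto[241]+[142]+[412]+[214]\\
&\mapsto[1141]+[1411]+[4111]+[1114].
\end{align*}
The last element is $x_{134}+x_{345}+x_{456}+x_{567}$, and \eqref{last} sends it to
$x_1+x_3+x_6+x_7\ne0$. We have used $(n-6)+3+2=n-1$ operators.
\end{proof}

Propositions~\ref{upper2}, \ref{lowerplus} and~\ref{lower2} prove part (a), and the
proof of the Theorem is complete.

\subsec{Conclusion}\label{conclusion}
In type $A_1$, the descent algebra is the group algebra of the group of order $2$.
Its Loewy length is $2$ if $p=2$, and $1$ otherwise. Together with the Theorem and
the next statement, this gives the Loewy length of every descent algebra.

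\begin{coro}\label{reducible}
If $W_1,\dots,W_r$ are the irreducible components of $W$, then, for every $p\ge0$,
\[
\LL_p(W,1)=1+\sum_{i=1}^r\bigl(\LL_p(W_i,1)-1\bigr).
\]
\end{coro}

\begin{proof}
The algebra $\Sigma_k(W)$ is the tensor product of the $\Sigma_k(W_i)$. The
semisimple quotient of each factor is a product of copies of $k$. So the radical of
the tensor product is generated by the radicals $R_i$ of the factors, and its
$j$-th power is the sum of the $R_1^{j_1}\otimes\dots\otimes R_r^{j_r}$ with
$j_1+\dots+j_r=j$.
\end{proof}

The following table lists $\LL_p(W,\sigma)$ for all irreducible $W$. The second
column gives the order of $\sigma$. The fourth column is valid for $p=0$ and for
all odd primes not mentioned in the fifth.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c||c|c|l|}
\hline
W&o(\sigma)&p=2&p\ne2&\text{exceptions}\\
\hline\hline
A_1&1&2&1&\\
\hline
A_n\ (n\ge3)&1&n&n&\\
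&2&n&\lceil n/2\rceil&\\
\hline
B_n\ (n\ge3)&1&n+1&\lceil n/2\rceil&\\
\hline
D_n\ (n\ge4\text{ even})&\text{any}&n&n/2&\\
\hline
D_n\ (n\ge5\text{ odd})&1&n&(n+3)/2&\\
&2&n&(n+1)/2&\\
\hline
E_6&1&6&5&\\
&2&6&3&4\text{ if }p=3\\
\hline
E_7&1&7&4&\\
\hline
E_8&1&8&4&5\text{ if }p=3\\
\hline
F_4&1&5&2&3\text{ if }p=3\\
&2&4&2&3\text{ if }p=3\\
\hline
H_3&1&3&2&\\
\hline
H_4&1&4&2&3\text{ if }p\in\{3,5\}\\
\hline
I_2(m)\ (m\ge4\text{ even})&1&3&1&2\text{ if }p\mid m\\
&2&2&1&2\text{ if }p\mid m\\
\hline
I_2(m)\ (m\ge3\text{ odd})&1&2&2&\\
&2&2&1&2\text{ if }p\mid m\\
\hline
\end{array}
\]

\end{document}
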